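# Orbit closures of translation surfaces are simultaneously embedded at a level depending only on the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathrm{GL}_2^+(\mathbb R)$-orbit closure in a stratum of translation surfaces is known to be a properly *immersed* linear orbifold, and it can cross itself. We show that after labeling the singularities and adding a level structure, all orbit closures become *embedded* linear submanifolds at once. The level depends only on the genus. We give explicit levels in many cases, show that covering constructions do not raise the relative level, and show that an arbitrary manifold cover does not suffice.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge1$, and let $\Sigma\subset S$ be a finite nonempty set. Let $\mathcal H$ be a stratum of translation surfaces with singular set modeled on $\Sigma$. Singularities of order zero, called marked points, are allowed. Write $\mathcal H_m$ for the stratum of surfaces with a marking by $(S,\Sigma)$. For a finite index subgroup $\Gamma$ of $\mathrm{Mod}=\mathrm{Mod}(S,\Sigma)$, put $\mathcal H_\Gamma=\mathcal H_m/\Gamma$. Orbit closures always refer to $\mathrm{GL}_2^+(\mathbb R)$.

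### Previous results

Eskin–Mirzakhani and Eskin–Mirzakhani–Mohammadi [EM, EMM] proved that orbit closures in a manifold cover $\mathcal H_\Gamma$ are properly immersed linear manifolds. Filip [F2] proved that they are algebraic. Smillie and Ygouf [SY, Theorems 1.1, 1.2] proved that an orbit closure in $\mathcal H$ itself is the image of a connected real linear orbifold under a proper, equivariant, generically injective immersion. They described ergodic invariant measures in the same way.

Self-crossings do occur; see [MW] and [F3, Example 4.1.10]. They are usually handled by working on the source of the immersion, even when a level structure and labels are present [LNW, §2.1]. To my knowledge, it has not been shown before that finite covers remove them.

### New results

For $\ell\ge1$, let $\Gamma(\ell)$ be the group of mapping classes that fix $\Sigma$ pointwise and act trivially on $H_1(S;\mathbb Z/\ell)$. Thus $\Gamma(1)$ is the pure mapping class group. Let $\Gamma^{\rm rel}(\ell)\le\Gamma(\ell)$ be the subgroup acting trivially on $H_1(S,\Sigma;\mathbb Z/\ell)$. These groups are normal of finite index. For $\ell\ge3$ they are torsion free, by Serre's lemma.

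**Theorem A.** *For each $g\ge1$ there is an integer $\ell_0(g)\ge3$ with the following property. Let $\mathcal H$ be any stratum of genus $g$, with any number of marked points. Let $\ell\ge\ell_0(g)$, and let $\Gamma\le\Gamma(\ell)$ have finite index. Then every orbit closure in $\mathcal H_\Gamma$ is a closed, connected, embedded complex submanifold. Near each of its points it is a single linear subspace in period coordinates, defined over $\mathbb R$.*

Take $\Gamma=\Gamma(\ell)$. Each orbifold of [SY, Theorem 1.1] is then the quotient of one of these submanifolds by a finite group. All the immersions of that theorem are induced by the one map $\mathcal H_\Gamma\to\mathcal H$.

**Corollary.** *Let $\Gamma$ be as in Theorem A.*

1. *Every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on the unit area locus of $\mathcal H_\Gamma$ is the cone measure of a Lebesgue measure on a closed embedded linear submanifold.*
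2. *Two orbit closures in $\mathcal H_\Gamma$ intersect in a finite disjoint union of orbit closures.*
3. *In the labeled stratum $\mathcal H_{\Gamma(1)}$, an orbit closure has at most $|\mathrm{Sp}_{2g}(\mathbb Z/\ell_0(g))|$ branches through any point of an orbifold chart. Two distinct branches meet in complex codimension at least two in each.*

The preimage in $\mathcal H_m$ of an orbit closure $\mathcal M\subset\mathcal H$ is a locally finite union of linear submanifolds, its *sheets* (see §2). We say that $\Gamma$ **separates** $\mathcal M$ if, for every sheet $L$ and every $\gamma\in\Gamma$, either $L\gamma=L$ or $L\gamma\cap L=\emptyset$. This property passes to subgroups. For torsion free $\Gamma$ it gives embeddedness (Lemma 1).

Define the **width** $w(\mathcal M)$ as the infimum of the numbers $w$ such that every $(X,\omega)\in\mathcal M$ admits finitely many Rosati-symmetric endomorphisms $T_i$ of $\mathrm{Jac}(X)$ with these properties:

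- the spectrum of each $T_i$ lies in an interval of length $w$;
- $\omega$ is an eigenform of each $T_i$, and the corresponding joint eigenspace in $H^1(X;\mathbb R)$ has dimension $2\operatorname{rank}\mathcal M$.

**Theorem B.** *Let $\mathcal M\subset\mathcal H$ be an orbit closure.*

1. *If $\mathcal M$ has rank one, then $\Gamma(1)$ separates it.*
2. *The width is finite, and $\Gamma(\ell)$ separates $\mathcal M$ whenever $\ell>w(\mathcal M)/\sqrt2$.*
3. *Every $\ell\ge2$ works if $g\le3$, if $\operatorname{rank}\mathcal M\ge g/2+1$, or if $\mathcal M$ is the locus of holonomy double covers of a component of a stratum of quadratic differentials. Every $\ell\ge3$ works for the gothic locus.*

*In particular, one can take $\ell_0(g)=3$ for $g\le3$.*

Let $\mathcal M'$ be an orbit closure of genus at least two without marked points. Call $\mathcal M$ a **locus of covers** of $\mathcal M'$ if the ranks are equal and, over the universal cover of a sheet of $\mathcal M$, there is a continuous family of translation coverings $(X,\omega)\to(Y,\eta)\in\mathcal M'$. The degree and the branching are arbitrary.

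**Theorem C.** *Let $\ell\ge2$. If $\Gamma^{\rm rel}(\ell)$ separates $\mathcal M'$, then every locus of covers of $\mathcal M'$ is separated by the group $\Gamma^{\rm rel}(\ell)$ of its own stratum.*

For example, relative level $3$ embeds, in all genera, all loci of covers of stratum components, of the double cover loci above, and of the gothic locus.

**Theorem D.**

1. *For each $n\ge2$ there are a stratum of genus $n^2-n+1$ without marked points, a torsion free finite index subgroup $\Gamma\le\Gamma(1)$, and an orbit closure in the manifold $\mathcal H_\Gamma$ with at least $n$ branches through one point.*
2. *If labels are omitted from the definition of $\Gamma(\ell)$, there is an orbit closure that is not separated at any level.*

For $g\ge4$ our $\ell_0(g)$ is not explicit, because it relies on the finiteness theorem of [EFW]. We do not decide whether it can be bounded independently of $g$.

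**Method.** Filip's torsion theorem shows that, once singularities are labeled, crossing sheets must differ in absolute cohomology. This handles the infinitely many rank one orbit closures and the marked points. A rigidity lemma for congruent endomorphisms of a Jacobian handles the rest. That lemma is in the tradition of Minkowski and Serre, and of the work of Kani [K] and Tanabe [T] on maps between curves. Promoting immersions to embeddings in finite covers is a familiar theme for locally symmetric spaces; see for example [Mc].

## 2. Sheets and quoted results

A point of $\mathcal H_m$ is a triple $q=(X,\omega,\mu)$ with marking $\mu:S\to X$. We put $q\gamma=(X,\omega,\mu\gamma)$. The period map $\mathrm{dev}:\mathcal H_m\to H^1(S,\Sigma;\mathbb C)$ is a local biholomorphism, and $\mathrm{dev}(q\gamma)=\gamma^*\mathrm{dev}(q)$. Let $p:H^1(S,\Sigma)\to H^1(S)$ be the natural map.

A *linear submanifold* is a connected component $L$ of $\mathrm{dev}^{-1}(V_L\otimes\mathbb C)$, where $V_L\subset H^1(S,\Sigma;\mathbb R)$ is a subspace. Put
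$$W_L=p(V_L),\qquad R_L=V_L\cap\ker p.$$
A *sheet* of $\mathcal M$ is a maximal linear submanifold $L$ in its preimage. The rank of $\mathcal M$ is $\frac12\dim W_L$.

Each $q$ determines a Hodge star $*_q$ on $H^1(S;\mathbb R)$. It also determines a section
$$s_q:H^1(S;\mathbb R)\to H^1(S,\Sigma;\mathbb R)$$
of $p$, given by the relative periods of harmonic representatives. Both depend real analytically on $q$. Symmetric endomorphisms of the Jacobian at $q$ are the endomorphisms of $H^1(S;\mathbb Z)$ that commute with $*_q$ and are self-adjoint for the cup product.

We use the following results.

**(S1)** [EMM; SY, §4]. The sheets of an orbit closure $\mathcal M$ form a single, locally finite $\mathrm{Mod}$-orbit. Each is closed and $\mathrm{GL}_2^+(\mathbb R)$-invariant, and maps onto $\mathcal M$. Conversely, a linear submanifold whose translates form a locally finite family is a sheet.

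**(S2)** [EM; EMM; SY, §4]. In each $\mathcal H_\Gamma$, the orbit closures are the images of the sheets. Closed invariant sets are finite unions of orbit closures. The ergodic invariant probability measures are the cone measures of Lebesgue measures on orbit closures, and every orbit closure carries one. (The sheets do not depend on $\Gamma$, since local finiteness of translates is unaffected by finite index.)

The next three results concern strata *without marked points*.

**(F1) Real multiplication** [W, Theorem 1.5; F1, Theorem 7.3]. For a sheet $L$, the space $V_L$ is defined over a totally real number field $k\subset\mathbb R$. There is a decomposition
$$H^1(S;\mathbb R)=\bigoplus_{\iota:k\to\mathbb R}W_\iota\ \oplus\ U,\qquad W_{\rm id}=W_L.$$
It is orthogonal for the cup product and invariant under $*_q$ for all $q\in L$. For $a\in k$, the operator $\bigoplus_\iota\iota(a)\oplus0$ is rational.

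**(F2) Twisted torsion** [F2, Theorem 1.3 and Remarks 1.4, 1.5]. Let $\lambda$ be a $k$-rational functional on $\ker p$ vanishing on $R_L$. For every $q$ in a dense open subset of $L$, there is $z\in H_1(S,\Sigma;k)$ restricting to $\lambda$ on $\ker p$ such that $\int_z\eta=0$ for all holomorphic forms $\eta$ at $q$ with class in $W_L\otimes\mathbb C$.

**(EFW) Finiteness** [EFW, Theorem 1.5]. Each stratum contains only finitely many orbit closures of rank at least two.

We will also use a consequence of Baire's theorem. If countably many closed real analytic subsets of a connected real analytic manifold cover a nonempty open set, then one of them is the whole manifold.

**Lemma 1.** *Suppose $\Gamma$ is torsion free of finite index and separates $\mathcal M$. Then, for each sheet $L$, the map $L/\mathrm{Stab}_\Gamma(L)\to\mathcal H_\Gamma$ is a closed embedding.*

*Proof.* The distinct $\Gamma$-translates of $L$ are disjoint, closed and locally finite. So their union is a closed submanifold whose components are these translates. Now pass to the quotient by the free, properly discontinuous action of $\Gamma$. ∎

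To treat marked points we use two maps $\Phi:\mathcal H_m\to\mathcal H'_m$ to other strata:

- **(a)** for $g\ge2$, forgetting the marked points;
- **(b)** pulling back by a fixed finite cover $c:\widetilde S\to S$ that is ramified at every point of $c^{-1}(\Sigma)$ and nowhere else.

A cover as in (b) exists because $\pi_1(S\setminus\Sigma)$ is residually finite and its peripheral elements are nontrivial. In both cases $\mathcal H'$ has no marked points. Also $\mathrm{dev}\circ\Phi=\rho\circ\mathrm{dev}$, where $\rho$ is restriction in case (a) and $c^*$ in case (b).

**Lemma 2.** *For every sheet $L$, there is a sheet $L'\supset\Phi(L)$ with $V_{L'}=\rho(V_L)$.*

*Proof.* The map $\Phi$ is continuous and equivariant, and it multiplies area by a constant. It descends to $\mathcal H_\Gamma\to\mathcal H'$ for some finite index $\Gamma$. In case (b), take the mapping classes that lift.

Push forward the ergodic probability measure carried by the image of $L$, and rescale the area. By (S2), the result is the measure of an orbit closure $\mathcal M'$. By continuity, $\Phi(L)$ lies over $\mathcal M'$.

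By Baire's theorem, a nonempty open subset of $L$ maps into one sheet $L'$ of $\mathcal M'$. Hence $\rho(V_L)\subset V_{L'}$, and connectedness gives $\Phi(L)\subset L'$. If the inclusion of subspaces were strict, $\Phi(L)$ would be Lebesgue null in $L'$. But its image in $\mathcal M'$ has full measure. ∎

## 3. Crossings are visible in absolute cohomology

The next proposition restates (F2) in the form we need and extends it to marked points.

**Proposition 3.** *For every sheet $L$ and every $q\in L$,*
$$V_L=R_L\oplus s_q(W_L).$$

*Proof.* It suffices to show $s_q(W_L)\subset V_L$.

First assume there are no marked points. Choose a $k$-rational basis $\lambda_1,\dots,\lambda_m$ of the annihilator of $R_L$ in $(\ker p)^*$. There are countably many tuples $z=(z_1,\dots,z_m)$ in $H_1(S,\Sigma;k)$ extending this basis. Each defines a closed real analytic set
$$A_z=\{q\in L:\ z_i(s_q(W_L))=0\text{ for all }i\}.$$
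By (F1), each class in $W_L$ is the real part of a holomorphic form with class in $W_L\otimes\mathbb C$. So by (F2) the sets $A_z$ cover a nonempty open subset of $L$. Hence $A_z=L$ for some $z$. Put
$$V^\sharp=\{v\in p^{-1}(W_L):\ z_i(v)=0\text{ for all }i\}.$$
Then $s_q(W_L)\subset V^\sharp$ for all $q\in L$.

The real and imaginary parts of $\mathrm{dev}(q)$ lie in $s_q(W_L)$, and they span $V_L$ as $q$ varies. Thus $V_L\subset V^\sharp$. On the other hand, $V^\sharp\cap\ker p=R_L$, so
$$\dim V^\sharp\le\dim R_L+\dim W_L=\dim V_L.$$
Therefore $V^\sharp=V_L$, as required.

In general, apply Lemma 2 to the map (b). Harmonic forms pull back to harmonic forms, so
$$c^*s_q(W_L)=s_{\Phi(q)}(W_{L'})\subset V_{L'}=c^*V_L.$$
Since paths lift, $c^*$ is injective on relative cohomology. The result follows. ∎

**Proposition 4.** *Let $L$ be a sheet, $\gamma\in\Gamma(1)$ and $q\in L\cap L\gamma$. Then*
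$$V_L\cap V_{L\gamma}=R_L\oplus s_q(W_L\cap\gamma^*W_L).$$
*In particular, $L\gamma=L$ if and only if $\gamma^*W_L=W_L$.*

*Proof.* A pure mapping class acts trivially on $\ker p\cong\widetilde H^0(\Sigma)$. Hence $R_{L\gamma}=R_L$. Apply Proposition 3 to both sheets at $q$. For the last statement, note that a linear submanifold is determined by its subspace and one of its points. ∎

*Proof of Theorem B(1).* Let $\gamma\in\Gamma(1)$ and $q=(X,\omega,\mu)\in L\cap L\gamma$. In rank one, both $W_L$ and $\gamma^*W_L$ equal the plane spanned by the classes of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. Apply Proposition 4. ∎

## 4. Proofs of Theorems A and B

**Lemma 5.** *Let $T,T'$ be symmetric endomorphisms of the Jacobian of a compact connected Riemann surface $X$. Suppose their spectra lie in a common interval of length $w<\sqrt2\,\ell$. If $T\equiv T'\pmod\ell$ on $H^1(X;\mathbb Z)$, and $T-T'$ has nonzero kernel on $H^1(X;\mathbb R)$, then $T=T'$.*

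*Proof.* Both operators are symmetric for the Hodge inner product. Subtracting the midpoint of the interval from each gives $\|T-T'\|\le w$. So $D=(T-T')/\ell$ is a symmetric endomorphism of the Jacobian with $\|D\|<\sqrt2$.

Suppose $D$ has an eigenvalue $x\notin\{0,\pm1\}$. It is an algebraic integer. Each Galois conjugate $x'$ is again an eigenvalue outside $\{0,\pm1\}$, so $0<|x'^2-1|<1$. The product of these numbers is an integer, a contradiction.

Therefore $D^2$ is an integral symmetric idempotent. It splits $\mathrm{Jac}(X)$ as a product of principally polarized abelian varieties. The theta divisor of a Jacobian is irreducible, so $D^2$ is $0$ or the identity. Since $D$ has a kernel and is diagonalizable, $D=0$. ∎

**Lemma 6.** *The width $w(\mathcal M)$ is finite. Let $L$ be a sheet and $w>w(\mathcal M)$. Then there are finitely many $T_i\in\operatorname{End}H^1(S;\mathbb Z)$ and real numbers $\lambda_i$ such that:*

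- *each $T_i$ is a symmetric endomorphism of the Jacobian at every point of $L$;*
- *the spectrum of each $T_i$ lies in an interval of length $w$;*
- $W_L=\bigcap_i\ker(T_i-\lambda_i)$.

*Proof.* If the rank is $g$, the operator $T=0$ shows that the width is zero. This covers $g=1$.

Without marked points, apply (F1) to a nonzero primitive element $a\in k$, scaled so that its operator is integral. The $a$-eigenspace is $W_L$, so the width is finite.

With marked points and $g\ge2$, apply Lemma 2 to the map (a). It shows that forgetting them maps $\mathcal M$ into an orbit closure $\mathcal M_0$ with
$$\operatorname{rank}\mathcal M=\operatorname{rank}\mathcal M_0,\quad\text{and hence}\quad w(\mathcal M)\le w(\mathcal M_0).\tag{1}$$

Now consider the finite families $(T_i,\lambda_i)$ of integral self-adjoint operators and eigenvalues that satisfy the spectral bound and have joint eigenspace of dimension $\dim W_L$. There are countably many. For each family, consider the set of $q\in L$ such that, for all $i$, the operator $T_i$ commutes with $*_q$ and $(T_i-\lambda_i)\,p(\mathrm{dev}(q))=0$.

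These sets are closed and real analytic. They cover $L$ by the definition of width, so one of them is all of $L$. For that family the joint eigenspace contains $W_L$, and it equals $W_L$ by dimension. ∎

*Proof of Theorem B(2).* Choose $w$ with $w(\mathcal M)<w<\sqrt2\,\ell$, and take $(T_i,\lambda_i)$ from Lemma 6. Let $\gamma\in\Gamma(\ell)$ and $q\in L\cap L\gamma$. Put $T_i'=\gamma^*T_i(\gamma^*)^{-1}$.

Since $q$ lies on both sheets, $T_i$ and $T_i'$ are both symmetric endomorphisms of the Jacobian at $q$. Both multiply the nonzero class $p(\mathrm{dev}(q))$ by $\lambda_i$. They have the same spectrum and are congruent modulo $\ell$. Lemma 5 gives $T_i=T_i'$ for all $i$. Hence $\gamma^*W_L=W_L$, and Proposition 4 gives $L\gamma=L$. ∎

*Proof of Theorem B(3).* By (1), we may assume there are no marked points. Rank one is covered by B(1), and full rank has width zero.

For a locus of holonomy double covers, $W_L$ is the $(-1)$-eigenspace of the deck involution. So the width is at most $2$. By [AW], an orbit closure of rank at least $g/2+1$ is such a locus or a stratum component.

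For $g\le3$, the remaining case is rank two in genus three. By [AN, Theorem 1.1], each surface then has an involution with elliptic quotient that negates $\omega$. Its $(-1)$-eigenspace has dimension four, so again the width is at most $2$.

The gothic locus [MMW] has rank two and genus four. Each of its surfaces has an involution $J$ with elliptic quotient and $J^*\omega=-\omega$. It also has a degree three map $h$ to an elliptic curve with $hJ=-h$ and $h_*\omega=0$. The operators $J^*$ and $h^*h_*$ have spectra $\{\pm1\}$ and $\{0,3\}$. The joint eigenspace of $\omega$ has dimension $6-2=4$. So the width is at most $3$.

In each case, apply B(2). ∎

*Proof of Theorem A.* There are finitely many genus $g$ strata without marked points. By (EFW), they contain finitely many orbit closures of rank at least two. Let $w_g$ be the largest of their widths, with $w_1=0$. Set
$$\ell_0(g)=\max\{3,\ \lfloor w_g/\sqrt2\rfloor+1\}.$$
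By (1), every genus $g$ orbit closure of rank at least two has width at most $w_g$, whatever the number of marked points. By B(1) and B(2), for $\ell\ge\ell_0(g)$ the group $\Gamma(\ell)$ separates every orbit closure. So does its subgroup $\Gamma$. Apply (S2) and Lemma 1. ∎

*Proof of the Corollary.* Part 1 follows from Theorem A and (S2).

For part 2, the intersection is locally a single linear subspace, so its components are manifolds. By (S2), it is a finite union of orbit closures, which are closed connected submanifolds. In each component, one of these has full dimension. It is then open and closed, so it is the whole component.

For part 3, the branches at $q$ are the sheets $L\gamma$ through $q$ with $\gamma\in\Gamma(1)$. Two such sheets in the same $\Gamma(\ell_0)$-orbit are equal. So their number is at most $[\Gamma(1):\Gamma(\ell_0)]\le|\mathrm{Sp}_{2g}(\mathbb Z/\ell_0)|$.

By Proposition 4, distinct branches $L$ and $L\gamma$ meet in codimension $\dim W_L-\dim(W_L\cap\gamma^*W_L)>0$. Both spaces are $*_q$-invariant by Lemma 6, so this number is even. ∎

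## 5. Proof of Theorem C

Pulling endomorphisms back along a cover multiplies their eigenvalues by the degree. To avoid this loss we use flat geometry.

**Lemma 7.** *Let $(Y,\eta)$ have genus at least two and zero set $Z$, and let $\ell\ge2$. There is an oriented saddle connection $b$ such that no other saddle connection has both the same holonomy vector and the same class in $H_1(Y,Z;\mathbb Z/\ell)$.*

*Proof.* By [Ma], there is a maximal open cylinder $C$. Rotate so that it is horizontal. By Poincaré recurrence, some upward trajectory avoiding $Z$ leaves $C$ and returns to it.

Say it leaves at an interior point $x^+$ of a top saddle connection $e^+$, and first re-enters at an interior point $x^-$ of a bottom saddle connection $e^-$. Let $\tau$ be the segment of the trajectory from $x^+$ to $x^-$, possibly a point. It avoids $C\cup Z$.

Let $b$ cross $C$ from the left endpoint of $e^-$ to the right endpoint of $e^+$. Suppose $b'\ne b$ has the same holonomy and the same class modulo $\ell$. The core curve of $C$ crosses $b$ once, so it meets $b'$. The vertical extent of $b'$ is the height of $C$, so $b'$ also crosses $C$ from bottom to top, parallel to $b$.

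Work in the closed annulus that is the metric completion of $C$. There $b'$ is disjoint from $b$ and from the interiors of $e^\pm$. Consider the arc that runs left from $x^-$ along $e^-$, then up $b$, then left along $e^+$ to $x^+$. Push it slightly into $C$, keeping its endpoints fixed. The resulting arc crosses $b$ once and misses $b'$.

Together with $\tau$ it forms a closed curve in $Y\setminus Z$ with intersection number $\pm1$ with $b$ and $0$ with $b'$. This contradicts $[b]\equiv[b']\pmod\ell$. ∎

**Lemma 8.** *Let $f:X\to Y$ and $f':X\to Y'$ be translation coverings of the same degree onto surfaces of genus at least two. Suppose the two zero sets have the same preimage $P\subset X$. Suppose also that, for some $\ell\ge2$, the maps $f_*$ and $f'_*$ to homology relative to the zeros have the same kernel in $H_1(X,P;\mathbb Z/\ell)$. Then $f'=uf$ for a translation isomorphism $u:Y\to Y'$.*

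*Proof.* Choose $b$ on $Y'$ as in Lemma 7. Lift it to $X$ and project the lift to $Y$. The resulting path $a$ has constant velocity and meets the zeros exactly at its endpoints. So it is a saddle connection.

Let $\tilde a$ be any lift of $a$. For the same reason, $f'\tilde a$ is a saddle connection with the holonomy of $b$. Any two lifts of $a$ differ by an element of $\ker f_*$, so $[f'\tilde a]\equiv[b]\pmod\ell$. Thus $f'\tilde a=b$ as parametrized paths.

It follows that $f'$ is constant on the fiber of $f$ over each interior point of $a$. Every irreducible component of the compact curve $X\times_YX$ therefore has infinitely many points $(x_1,x_2)$ with $f'(x_1)=f'(x_2)$. So this equality holds identically. Hence $f'=uf$, where $u$ is holomorphic of degree one and preserves the forms. ∎

*Proof of Theorem C.* Let $L$ be a sheet of $\mathcal M$. For $t$ in its universal cover, let $q_t=(X_t,\omega_t,\mu_t)\in L$ be the image of $t$, and let $f_t:X_t\to Y_t$ be the given covering. Choose markings $\nu_t:(B,Z)\to Y_t$ by continuity, where $Z$ corresponds to the zeros. This gives points $y_t$ of the marked stratum of $\mathcal M'$.

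The preimage of the zeros of $Y_t$ lies in $\mu_t(\Sigma)$ and varies continuously. So it is $\mu_t(P)$ for a fixed $P\subset\Sigma$. The homotopy class
$$c=\nu_t^{-1}f_t\mu_t:(S,P)\to(B,Z)$$
is constant. By path lifting, $c$ is surjective on relative homology.

Thus $\mathrm{dev}(y_t)$ is a fixed linear function of $\mathrm{dev}(q_t)$. The Baire and connectedness argument of Lemma 2 puts all the $y_t$ in one sheet $K$ of $\mathcal M'$. We have $W_L\subset c^*W_K$, and the ranks are equal, so
$$W_L=c^*W_K.$$

Let $\gamma\in\Gamma^{\rm rel}(\ell)$ and $q=(X,\omega,\mu)\in L\cap L\gamma$. Both $q$ and $q\gamma^{-1}$ lie in $L$. We obtain points $y=(Y,\eta,\nu)$ and $y'=(Y',\eta',\nu')$ of $K$, and coverings $f:X\to Y$ and $f':X\to Y'$, with
$$\nu^{-1}f\mu\simeq c,\qquad \nu'^{-1}f'\mu\simeq c\gamma$$
as maps of pairs.

The class $\gamma$ fixes $P$ pointwise. It acts trivially on $H_1(S,P;\mathbb Z/\ell)$, because that group injects into $H_1(S,\Sigma;\mathbb Z/\ell)$. So Lemma 8 applies and gives $f'=uf$.

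Put $\delta=\nu'^{-1}u\nu\in\mathrm{Mod}(B,Z)$. Then $\delta c\simeq c\gamma$. Since $c$ maps $P$ onto $Z$ and is surjective on relative homology, $\delta$ lies in the group $\Gamma^{\rm rel}(\ell)$ of $(B,Z)$. Moreover $y=y'\delta\in K\cap K\delta$. By hypothesis, $K\delta=K$. Therefore
$$\gamma^*W_L=(c\gamma)^*W_K=c^*\delta^*W_K=W_L.$$
Proposition 4 gives $L\gamma=L$. ∎

## 6. Proof of Theorem D

**The surface.** Let $E=\mathbb R^2/(2\mathbb Z\times\mathbb Z)$, with the points $a=(0,0)$ and $b=(1,0)$. Let $s,v\in H_1(E,\{a,b\})$ be the classes of the segments from $(0,0)$ to $(1,0)$ and to $(0,1)$. Intersection numbers with $s$ and $v$ define a surjection
$$\pi_1(E\setminus\{a,b\})\to G=(\mathbb Z/n)^2.$$
Let $X\to E$ be the associated branched Galois cover. The inertia group over both points is $I=\mathbb Z/n\times0$. So $X$ has $2n$ zeros of order $n-1$ and has genus $n^2-n+1$.

We have $X/I=\mathbb R^2/(2n\mathbb Z\times\mathbb Z)$, and the zero set $\Sigma$ maps bijectively to the integer points of this torus. Take $S=X$, and let $q$ be $X$ with the identity marking.

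**The sheets.** For $j\in\mathbb Z/n$, the subgroup $H_j=\langle(j,1)\rangle\le G$ meets $I$ trivially. So it acts freely, and $X/H_j$ has genus $n$. Let $V_j=H^1(S,\Sigma;\mathbb R)^{H_j}$.

These spaces are distinct. Otherwise, for some $i\ne j$, the surface $X/H_i$ and its proper quotient $X/(H_i+H_j)$ would have the same genus $n\ge2$. This contradicts Riemann–Hurwitz.

Let $L_j$ be the component through $q$ of the fixed set of $H_j$ in $\mathcal H_m$. Since $\mathrm{dev}$ is an equivariant local homeomorphism, this fixed set is open and closed in $\mathrm{dev}^{-1}(V_j\otimes\mathbb C)$. So $L_j$ is a linear submanifold. By proper discontinuity, the components of fixed sets of finite subgroups form a locally finite family. By (S1), the $L_j$ are $n$ distinct sheets through $q$.

**A pure mapping class permuting them.** The shear $A(x,y)=(x,x+y)$ acts on $E$ and fixes $a$ and $b$. It sends $s\mapsto s+v$ and $v\mapsto v$, so it lifts to $X$. Choose the lift $\varphi$ that induces the linear map $A$ on $X/I$. That map fixes every integer point, so $\varphi\in\Gamma(1)$.

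Conjugation by $\varphi$ acts on $G$ by $(x,y)\mapsto(x-y,y)$. Hence $\varphi^{-1}H_j\varphi=H_{j+1}$. Since $\varphi$ is affine, $q\varphi$ lies in the $\mathrm{SL}_2(\mathbb R)$-orbit of $q$. Thus $L_j\varphi$ contains $q$, and $L_j\varphi=L_{j+1}$.

**A torsion free group containing $\varphi$.** Let $\alpha,\beta\in H^1(S;\mathbb Z)$ be the pullbacks of $dy$ and $dx$. Then $(\varphi^j)^*\alpha=\alpha+j\beta$. Write $\beta=d\beta_0$ with $\beta_0$ primitive and $d\ge1$. Put
$$m=[\mathrm{Mod}:\Gamma(3)],\qquad N=3dm^2,\qquad\Gamma=\langle\varphi\rangle\,\Gamma(N).$$
If $\varphi^j\in\Gamma(N)$, then $m^2$ divides $j$.

Suppose $\delta\in\varphi^j\Gamma(N)$ has finite order. Then $\delta^m$ is a torsion element of $\Gamma(3)$, so it is trivial. Hence $\varphi^{jm}\in\Gamma(N)$, and $m$ divides $j$. It follows that $\delta\in\Gamma(3)$, so $\delta=1$.

Thus $\mathcal H_\Gamma$ is a manifold. In it, the image of $L_0$ has the $n$ branches $L_j$ at the image of $q$. This proves part 1.

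**Part 2.** In $\mathcal H(0,0,0)$, consider the tori whose marked points satisfy $x+z=2y$ in some ordering. This locus is closed and is locally a finite union of hyperplanes defined over $\mathbb R$. So these hyperplanes extend to sheets [SY, §4].

On $\mathbb C/\mathbb Z[i]$, mark $0,\frac13,\frac23$. Let $u_1,u_2,u_3$ be the periods of the three horizontal saddle connections. Three sheets pass through this point, given by $u_1=u_2$, by $u_2=u_3$, and by $u_3=u_1$. Translation by $\frac13$ permutes them cyclically and acts trivially on $H_1(S;\mathbb Z)$. So no absolute level structure without labels separates them. ∎
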